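\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\calclayout

\newcommand{\A}{{\mathcal A}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\rarrow}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ob}{Ob}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{lem1}{Lemma 1}
\newtheorem*{lem2}{Lemma 2}
\theoremstyle{definition}
\newtheorem*{ex}{Example}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Artin--Tate Motives and Universal Extensions]
{Mixed Artin--Tate Motives, Koszulity, \\ and Universal Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

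\begin{abstract}
 The purpose of this paper is to give a short proof of Positselski's
theorem on mixed Artin--Tate motives with coefficients $\Z/m$ over
a field with a primitive $m$-th root of unity: their Yoneda Ext groups
agree with the Hom groups in the triangulated category of motives
exactly when the diagonal cohomology ring is Koszul.
 The theorem is proved in its original categorical generality, with
no flatness or finiteness assumptions and no enhancement.
 The argument compares iterated universal extensions of mixed objects
with iterated modules of relations over the cohomology ring.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\setcounter{subsection}{-1}
\subsection{{}}
 Some of the conjectures on motivic sheaves that A.~Beilinson put
forward in 1987~\cite{Beil} concern the coefficient ring $\Z/m$.
 They describe the motivic cohomology of a field as a truncation of
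its Galois cohomology, which is now a theorem~\cite{SV,Voev}.
 They also ask for an elementary category having these groups as its
$\Ext$ groups.
 An obvious candidate is the exact category $\M$ of iterated extensions
of Tate, or Artin--Tate, objects in the triangulated category of
motives~$\D$.
 One would therefore like to know when the comparison maps
$$
 \theta^n\colon\Ext^n_\M(X,Y)\rarrow\Hom_\D(X,Y[n])
$$
are bijective.

\subsection{{}}
 For fields with a primitive $m$-th root of unity, the answer was found
by L.~Positselski~\cite{Pos}: all the maps $\theta^n$ are bijective if
and only if the diagonal cohomology ring $A$ is Koszul.
 His main theorem~\cite[Subsection~9.1]{Pos} asserts this for any
triangulated category whose $\Hom$ groups obey formulas of
the Beilinson--Lichtenbaum type.
 The ring $A$ may have many objects and need not be flat over~$A_0$.
 Koszulity then means that $A$ is the $\Ext$ ring of a graded exact
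category with no $\Ext$ off the diagonal.
 The full statement is in~\ref{main}.

\subsection{{}}
 The original proof has four stages~\cite[Sections~3, 4, 6, and~8]{Pos}.
 First, $\M$ is identified with a category of filtered objects.
 Second, an associated graded exact category is obtained by localizing
a quotient of a category of matrix factorizations, and a Bockstein long
exact sequence is established for it.
 Third, diagonal $\Ext$ rings are shown to be quadratic, and graded
exact categories are compared with comodules over quadratic dual
corings.
 An induction along the Bockstein sequence concludes the argument.

 The second stage was later generalized in~\cite{Pbock}; see
also the account in~\cite[Section~1]{Pform}.
 For coalgebras over a field there is a shorter route through the cobar
construction~\cite[Section~2]{Pos}, based on~\cite{PV}.
 We know of no other proof of the general theorem.

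\subsection{{}}
 The proof below needs none of the four stages.
 To explain it, suppose that $\M$ is generated by the twists $E(i)$ of
a single object.
 Put $P^0=E$, and let $P^{r+1}$ be the universal extension of $P^r$ by
copies of $E(r+1)$; in general this is a projective system of objects.
 Consider the $A$-modules
$$
 N^r=\textstyle\bigoplus_{n\ge1}\Hom_\D(P^r,\,E(r+n)[n]).
$$
 If $N^r$ is generated in degree~$1$, then the projection
$P^{r+1}\to P^r$ annihilates it.
 The projection then annihilates the next diagonal as well, since that
diagonal is obtained from $N^r$ by multiplying with the root of unity.
 So the long exact sequence identifies $N^{r+1}$ with the module of
relations between the elements of degree~$1$ in~$N^r$.

 On the other hand, the modules $N^r$ are all generated in degree~$1$
exactly when the maps $\theta^n$ are all bijective.
 Bijectivity is thus a property of the ring $A$ alone.
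 The same reasoning applies to the graded categories in the definition
of Koszulity, and shows that this property is Koszulity.
 No functor between the filtered and the graded situations has to be
constructed.

\subsection{{}}
 The ingredients have precedents.
 Iterated universal extensions are a standard way to construct
pro-unipotent fundamental groups; see,
e.~g.,~\cite[Subsection~3.1]{Jac}.
 That $\Ext$ turns the radical filtration of a Koszul module into
a linear resolution is a basic device of Green and
Mart\'\i nez-Villa~\cite{GM}, extended to some nonsemisimple bases by
Li~\cite{Li}.
 \c{S}ega~\cite[Section~2]{Se} characterizes Koszul local rings by
the vanishing of the maps induced on $\operatorname{Tor}$ by the tower
$R/\mathfrak m^n$.

 The closest relatives of our condition~(L) are the matrix criteria
of~\cite[Subsections~7.1--7.2]{Pos}.
 The truncation argument in Lemma~2 of~\ref{two-lemmas} is adapted
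from~\cite[Subsection~6.1]{Pos}, and the category of complexes
in~\ref{koszul} is a form of the one in the second proof
of~\cite[Subsection~6.2]{Pos}.
 The lemma in~\ref{efface} is a variant of a well-known effaceability
criterion; see~\cite[3.1.16--17]{BBD}, \cite[A.8 and Appendix~B]{Pos},
and~\cite[Lemma~2.17]{LS}.
 Apart from the foundational facts recalled in~\ref{standard},
everything we use is proved here.

\subsection{{}}
 Section~1 contains the definitions concerning rings and modules.
 The argument with universal extensions occupies Section~2, and
the main theorem is deduced in Section~3.
 Appendix~A deals with the Yoneda $\Ext$.
 References to~\cite{Pos} follow the numbering of its arXiv version.

\section{Modules of Relations}

\subsection{Koszul rings}
 A \emph{big graded ring} $A$ over a set $\Sigma$ consists of abelian
groups $A_{\rho\sigma;n}$, where $\rho,\sigma\in\Sigma$ and $n\ge0$,
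with an associative, unital, biadditive multiplication
$A_{\pi\rho;m}\times A_{\rho\sigma;n}\to A_{\pi\sigma;m+n}$.
 No idea is lost by taking $\Sigma$ to be a point.

 Following~\cite[Section~7]{Pos}, we call $A$ \emph{Koszul} if one can
find an exact category~$\G$, an exact autoequivalence $X\mapsto X(1)$
of~$\G$, full subcategories $\E_i\subset\G$ ($i\in\Z$) closed under
extensions, and a full subcategory $\J\subset\E_0$ with $\Ob\J=\Sigma$,
such that
\begin{itemize}
\item[(K1)] $\E_i(1)=\E_{i+1}$, the objects of $\E_0$ are finite direct
 sums of objects of $\J$, and the objects of $\G$ are iterated
 extensions of objects of the $\E_i$;
\item[(K2)] $\Ext^n_\G(\E_i,\E_j)=0$ whenever $n\ne j-i$;
\item[(K3)] the groups $\Ext^n_\G(\sigma,\rho(n))$, with
 $\rho,\sigma\in\J$ and $n\ge0$, form a big graded ring isomorphic
 to~$A$.
\end{itemize}

\subsection{The linearity condition}
 By a \emph{module} $N$ we mean a collection of abelian groups
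$N_{\rho;n}$, where $\rho\in\Sigma$ and $n\ge1$, with an associative
biadditive action $A_{\pi\rho;m}\times N_{\rho;n}\to N_{\pi;m+n}$
given for $m\ge1$.
 For each $\sigma\in\Sigma$ there is a module $A_+^\sigma$ with
the components $A_{\rho\sigma;n}$, $n\ge1$.

 Let $S$ be the disjoint union of the \emph{sets} $N_{\sigma;1}$, and
write $\sigma_s$ for the index of the set containing $s\in S$.
 Consider the maps
\begin{equation} \label{mu}
 \bigoplus\nolimits_{s\in S}A_{\rho\sigma_s;n}\rarrow N_{\rho;n+1},
 \qquad (a_s)\longmapsto\sum a_s s
 \qquad (\rho\in\Sigma,\ n\ge1).
\end{equation}
 The module $N$ is \emph{generated in degree}~$1$ if all of them are
surjective.
 The \emph{module of relations} $\Omega N$ has the kernel
of~\eqref{mu} as its component $(\Omega N)_{\rho;n}$; the ring acts by
left multiplication on the~$a_s$.
 We will be concerned with the following condition on~$A$:
\begin{itemize}
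\item[(L)] for all $\sigma\in\Sigma$ and $r\ge0$, the module
 $\Omega^rA_+^\sigma$ is generated in degree~$1$.
\end{itemize}

\begin{ex}
 Let $A$ be a graded algebra over a field $k=A_0$.
 For a $k$-linear module $N$, the module $\Omega N$ is the direct sum of
$\Omega'N=\ker(A_+\otimes_kN_1\to N)$ and some copies of~$A_+$.
 Hence $\Omega^rA_+$ is the direct sum of $(\Omega')^rA_+$ and copies
of the modules $(\Omega')^qA_+$ with $q<r$.
 So (L) says that the minimal free resolution of $k$ is linear, which
is the classical Koszul property.
\end{ex}

\section{Universal Extensions}

\subsection{Models of a ring} \label{models}
 In a triangulated category $\D$, we write $H^n(X,Y)=\Hom_\D(X,Y[n])$
and denote the composition of such classes by juxtaposition.

 Suppose that we are given objects $E_\sigma(i)\in\D$ for
$\sigma\in\Sigma$ and $i\in\Z$.
 We call $E_\sigma(i)$ a \emph{generator of weight}~$i$.
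 Let $\M$, $\M_{\le j}$, and $\M_{\ge j}$ be the full subcategories of
iterated extensions of all the generators, of those of weight $\le j$,
and of those of weight $\ge j$, respectively.
 These data form a \emph{model} of $A$ if the following conditions hold.
\begin{itemize}
\item[(M1)] The group $H^n(E_\sigma(i),E_\rho(j))$ vanishes for $n=-1$
 and for $n>\max(0,j-i)$.
\item[(M2)] For $n\ge1$ and $i\in\Z$, there are identifications
 $H^n(E_\sigma(i),E_\rho(i+n))=A_{\rho\sigma;n}$ that take composition
 to multiplication.
\item[(M3)] For $n\ge1$ and $M\in\M_{\le j}$, every class in
 $H^n(M,E_\rho(j+n+1))$ is the composition of a class in
 $H^n(M,E_\rho(j+n))$ with a morphism $E_\rho(j+n)\to E_\rho(j+n+1)$.
\end{itemize}

 The vanishing of $H^n$ passes to extensions in either argument, and
we use this without comment.
 In particular $H^{-1}(\M,\M)=0$, so $\M$ is an exact category and
the maps $\theta^n\colon\Ext^n_\M(X,Y)\to H^n(X,Y)$ are defined
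(see~\ref{standard}).

\begin{ex}
 Assume that (M2) holds and that $H^n(E_\sigma(i),E_\rho(j))=0$ unless
$n=j-i\ge0$.
 Then (M1) is clear, and (M3) holds because $H^n(M,E_\rho(j+n+1))=0$.
 We call such a model \emph{diagonal}.
\end{ex}

 By (M1), an exact triple $E_\rho(j)\to Z\to E_\sigma(i)$ splits when
$j\le i$.
 Since the formation of extensions is associative, the factors of
an iterated extension can therefore be reordered so that those of higher
weight lie in subobjects, while those of equal weight form direct sums.
 Thus for any $Z\in\M$ and $j\in\Z$ there is an exact triple
\begin{equation} \label{weights}
 Z_{\ge j+1}\rarrow Z\rarrow Z_{\le j}, \qquad
 Z_{\ge j+1}\in\M_{\ge j+1},\quad Z_{\le j}\in\M_{\le j}.
\end{equation}
 For $Z\in\M_{\ge j}$, we can and will take $Z_{\le j}$ to be a finite
direct sum of generators of weight~$j$.

\subsection{Projective systems}
 Fix a model of~$A$.
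 A \emph{system} is a projective system $P=(P_\alpha)$ in $\M$, indexed
by a directed set.
 Put $H^n(P,Y)=\varinjlim_\alpha H^n(P_\alpha,Y)$.
 Directed colimits are exact, so these groups form long exact sequences
in~$Y$.

 We say that $P$ has \emph{level}~$j$ if all the $P_\alpha$ belong to
$\M_{\le j}$ and
\begin{equation} \label{level}
 H^n(P,E_\rho(k))=0 \quad\text{for $\rho\in\Sigma$, \ $n\ge1$, and
 $k<j+n$.}
\end{equation}
 This implies that
\begin{equation} \label{acyclic}
 H^n(P,Y)=0 \quad\text{for $n\ge1$ and $Y\in\M_{\le j}$.}
\end{equation}
 By (M2), the first groups not covered by~\eqref{level} form a module
$h_j(P)$, namely
$$
 h_j(P)_{\rho;n}=H^n(P,E_\rho(j+n)), \qquad n\ge1.
$$
 For example, the one-term system $E_\sigma(j)$ has level~$j$ by (M1),
and its module is~$A_+^\sigma$.

 The \emph{universal extension} $P'$ of a system $P$ of level~$j$ is
constructed as follows.
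 Let $S$ be the set of elements of degree~$1$ in $h_j(P)$, as
in~\eqref{mu}.
 Each $s\in S$ is a class in $H^1(P,Y_s)$, where
$Y_s=E_{\sigma_s}(j+1)$.
 Choose an index $\alpha_s$ and an exact triple
$Y_s\to Z_s\to P_{\alpha_s}$ representing it.
 Consider the pairs $(\alpha,T)$ in which $T\subset S$ is finite and
$\alpha\ge\alpha_s$ for all $s\in T$.
 Ordered componentwise, they form a directed set.
 Pulling back the direct sum of the triples with $s\in T$ along
$P_\alpha\to\bigoplus_{s\in T}P_{\alpha_s}$, we get an exact triple
\begin{equation} \label{univ}
 \bigoplus\nolimits_{s\in T}Y_s\rarrow P'_{\alpha,T}
 \overset{p}{\rarrow} P_\alpha .
\end{equation}
 By the universal property of pullbacks, these triples form a projective
system, whose transition maps on the left-hand terms are the projections.
 Set $P'=(P'_{\alpha,T})$; its terms belong to $\M_{\le j+1}$.

 Every $\alpha$ and every finite $T$ occur in some pair.
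 So for any $Y\in\D$ the colimit of the long exact sequences
of~\eqref{univ} is an exact sequence
\begin{equation} \label{les}
 H^n(P,Y)\overset{p^*}{\rarrow} H^n(P',Y)\rarrow
 \bigoplus\nolimits_{s\in S}H^n(Y_s,Y)
 \overset{\partial}{\rarrow} H^{n+1}(P,Y),
\end{equation}
where $\partial((a_s))=\sum a_s s$.
 By construction, $p^*s=0$ for all $s\in S$.

\subsection{Generators and relations} \label{two-lemmas}
 In both lemmas, $P$ is a system of level~$j$.

\begin{lem1}
 If $h_j(P)$ is generated in degree~$1$, then $P'$ has level $j+1$ and
$h_{j+1}(P')\simeq\Omega h_j(P)$.
\end{lem1}

\begin{proof}
 Consider~\eqref{les} for $n\ge1$ and $Y=E_\rho(k)$ with $k\le j+n+1$.
 We claim that $p^*=0$.
 For $k<j+n$, its source vanishes by~\eqref{level}.
 For $k=j+n$, every element of its source either belongs to $S$ or has
the form $\sum a_s s$, and we know that $p^*s=0$.
 The case $k=j+n+1$ follows from the case $k=j+n$ by~(M3), applied to
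the objects $P_\alpha$.

 Hence $H^n(P',Y)=\ker\partial$.
 For $k<j+n+1$, the source of $\partial$ vanishes by~(M1), so $P'$ has
level $j+1$.
 For $k=j+n+1$, the map $\partial$ is the map~\eqref{mu} for
$N=h_j(P)$.
 The resulting bijection $h_{j+1}(P')\to\Omega h_j(P)$ is given by
restriction to the objects $Y_s$, so it commutes with the action
of~$A$.
\end{proof}

\begin{lem2}
 If all the maps $\theta^n$ are surjective, then $h_j(P)$ is generated
in degree~$1$.
\end{lem2}

\begin{proof}
 Let $f\in H^{n+1}(P,Y)$, where $n\ge1$ and $Y=E_\rho(j+n+1)$.
 It is represented by a Yoneda class on some $P_\alpha$.
 Therefore $f=ge$ with $e\in H^1(P,Z)$, $g\in H^n(Z,Y)$, and $Z\in\M$.
 Now apply~\eqref{weights} twice.

 By~\eqref{acyclic}, $H^1(P,Z_{\le j})=0$.
 So $e$ lifts to $Z_{\ge j+1}$, and we may assume that
$Z\in\M_{\ge j+1}$.
 By~(M1), $H^n(Z_{\ge j+2},Y)=0$.
 So $g$ descends to $Z_{\le j+1}$, and we may assume that $Z$ is
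a finite direct sum of generators of weight $j+1$.
 Then the components of $e$ belong to $S$, and those of $g$ are
elements of degree $n$ in~$A$.
 Thus $f$ is in the image of~\eqref{mu}.
\end{proof}

\subsection{Dependence on the ring alone} \label{criterion}

\begin{thm}
 In any model of $A$, the maps
$\theta^n\colon\Ext^n_\M(X,Y)\to H^n(X,Y)$ are bijective for all
$X,Y\in\M$ and $n\ge0$ if and only if $A$ satisfies~\textup{(L)}.
\end{thm}

\begin{proof}
 Fix a generator $X=E_\sigma(i)$.
 Put $P^0=X$, and put $P^{r+1}=(P^r)'$ for as long as $h_{i+r}(P^r)$ is
generated in degree~$1$.
 By Lemma~1 and induction, each system $P^r$ so obtained has level $i+r$,
and
$$
 h_{i+r}(P^r)\simeq\Omega^rA_+^\sigma.
$$

 ``Only if'': by Lemma~2, the process never stops.
 Hence all the modules $\Omega^rA_+^\sigma$ are generated in degree~$1$.

 ``If'': by~(L), the process never stops.
 Composing the maps $p$ from~\eqref{univ}, we obtain compatible
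admissible epimorphisms from the terms of $P^r$ onto~$X$.
 Let $Y\in\M$ and $n\ge1$.
 For $r$ large we have $Y\in\M_{\le i+r}$, so $H^n(P^r,Y)=0$
by~\eqref{acyclic}.
 Thus every class in $H^n(X,Y)$ is annihilated by one of these
epimorphisms.
 This holds for every generator $X$, so the lemma of~\ref{efface}
applies.
\end{proof}

\section{Conclusions}

\subsection{Koszulity is linearity} \label{koszul}

\begin{prop}
 A big graded ring $A$ is Koszul if and only if it
satisfies~\textup{(L)}.
\end{prop}

\begin{proof}
 ``Only if'': let $\G$ satisfy (K1--K3).
 The derived category $\D^b(\G)$ with the generators
$E_\sigma(i)=\sigma(i)$ is a diagonal model of~$A$.
 In this model $\M\simeq\G$ and all the maps $\theta^n$ are bijective
(see~\ref{standard}).
 So (L) holds by the theorem of~\ref{criterion}.

 ``If'': let $\A$ be the additive category of finite formal direct sums
of pairs $(\sigma,i)\in\Sigma\times\Z$, with
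$\Hom_\A((\sigma,i),(\rho,j))=A_{\rho\sigma;j-i}$ (zero for $j<i$).
 Let $\D$ be the homotopy category of bounded complexes over $\A$, and
let $E_\sigma(i)$ be the object $(\sigma,i)$ placed in cohomological
degree~$i$.
 Then $H^n(E_\sigma(i),E_\rho(j))$ is $A_{\rho\sigma;n}$ for
$n=j-i\ge0$ and zero otherwise, so this is a diagonal model of~$A$.
 By the theorem of~\ref{criterion}, $\Ext^n_\M=H^n$ for all $n\ge0$.

 Take $\G=\M$.
 Let $\E_i$ consist of the finite direct sums of generators of
weight~$i$, and $\J$ of the generators of weight~$0$.
 Let the twist replace $(\sigma,i)$ with $(\sigma,i+1)$ and raise
the cohomological degree by~$1$, with no change of signs.
 It commutes with shifts and cones, and so restricts to an exact
autoequivalence of~$\G$.
 The conditions (K1--K3) follow from the above formula for~$H^n$.
\end{proof}

\begin{rem}
 The component $A_0$ does not occur in~(L).
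 So the proposition also shows that Koszulity is independent of the base
ring, a fact obtained in~\cite[Sections~5 and~7]{Pos} by a separate
construction.
\end{rem}

\subsection{Main theorem} \label{main}
 The hypotheses are those of~\cite[Subsection~9.1]{Pos}.
 We are given a triangulated category $\D$, full subcategories
$\E_i\subset\D$ ($i\in\Z$) closed under extensions, and a triangulated
autoequivalence $X\mapsto X(1)$ with $\E_i(1)=\E_{i+1}$.
 We are also given an exact category $\E$ and a triangulated functor
$\Phi\colon\D\to\D(\E)$ that takes every $\E_i$ into $\E$ and satisfies
$\Phi(X(1))\simeq\Phi(X)$ functorially in~$X$.
 For $X\in\E_i$, $Y\in\E_j$, and $n\ge-1$, it is required that
\begin{alignat}{2}
 &\Hom_\D(X,Y[n])=0 &\qquad&\text{if $n>j-i$;} \label{van} \\
 &\Phi\colon\Hom_\D(X,Y[n])\overset{\sim}{\rarrow}
  \Ext^n_\E(\Phi(X),\Phi(Y)) &&\text{if $n\le j-i$.} \label{bl}
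\end{alignat}
 Denote by $\M$ the closure of the union of the $\E_i$ under extensions.
 Fix a small full subcategory $\J\subset\E_0$ whose finite direct sums
exhaust $\E_0$.
 Define a big graded ring $A$ over $\Sigma=\Ob\J$ by
$A_{\rho\sigma;n}=\Ext^n_\E(\Phi(\sigma),\Phi(\rho))$.

\begin{thm}[Positselski]
 The ring $A$ is Koszul if and only if
$\theta^n\colon\Ext^n_\M(X,Y)\to\Hom_\D(X,Y[n])$ is bijective for every
$n\ge0$ and every pair $X,Y\in\M$.
\end{thm}

\begin{proof}
 The objects $E_\sigma(i)=\sigma(i)$, $\sigma\in\J$, generate $\M$ under
extensions.
 By~\ref{criterion} and~\ref{koszul}, it suffices to check that they make
$\D$ a model of~$A$.
 Condition~(M1) follows from~\eqref{van}, \eqref{bl}, and the vanishing
of $\Ext^{-1}_\E$.
 Condition~(M2) follows from~\eqref{bl} once we fix isomorphisms
$\Phi(\sigma(i))\simeq\Phi(\sigma)$.

 To check~(M3), put $Y'=\rho(j+n)$ and $Y=\rho(j+n+1)$.
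 By~\eqref{bl} in degree~$0$, there is a morphism $t\colon Y'\to Y$ such
that $\Phi(t)$ is invertible.
 Let $C$ be its cone, and let $X$ be a generator of weight $i\le j$.
 The map $H^m(X,Y')\to H^m(X,Y)$ induced by $t$ is bijective for
$0\le m\le j+n-i$ by~\eqref{bl}, and has zero source for larger~$m$
by~\eqref{van}.
 In particular, it is surjective for $m=n$ and injective for $m=n+1$.
 Hence $H^n(X,C)=0$.
 It follows that $H^n(M,C)=0$ for all $M\in\M_{\le j}$, so $t$ induces
a surjection $H^n(M,Y')\to H^n(M,Y)$.
\end{proof}

\subsection{Artin--Tate motives}
 The motivic case of the theorem is set up
in~\cite[Subsections~9.2--9.5]{Pos}.
 There $\D$ is the triangulated category of motives with coefficients
$\Z/m$ over a field $K$ with a primitive $m$-th root of unity.
 The category $\J$ consists of the motives of the finite subextensions
of a given Galois extension of $K$, and $\Phi$ is the \'etale
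realization.
 The hypotheses \eqref{van} and~\eqref{bl} are
the Beilinson--Lichtenbaum formulas, and $t$ can be taken to be
the multiplication with the root of unity.
 The description of $\M$ by filtered Galois
modules~\cite[Section~3]{Pos} is a separate statement, valid whether or
not $A$ is Koszul.
 We have neither used nor reproved it.

\appendix
\section{Yoneda Ext}

\subsection{Standard facts} \label{standard}
 We use the following foundations.
 The first item is presupposed by the statement of the main theorem.

 (1) Let $\M$ be a full additive subcategory of a triangulated category,
closed under extensions, with $H^{-1}(\M,\M)=0$.
 The distinguished triangles with all three vertices in $\M$ make it
an exact category~\cite{Dy}.
 There are natural maps $\theta^n\colon\Ext^n_\M(X,Y)\to H^n(X,Y)$,
compatible with products.
 The map $\theta^0$ is the identity, and $\theta^1$ is the bijection
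taking an exact triple to the third arrow of its triangle.

 (2) The Yoneda $\Ext$ groups of an exact category $\G$ form long exact
sequences, whose connecting maps are products with the class of
the exact triple.
 Every class of degree $n\ge1$ is a product of $n$ classes of degree~$1$.
 The essential image of $\G$ in $\D^b(\G)$ is an instance of~(1) in
which $H^n=0$ for $n<0$ and all the maps $\theta^n$ are
bijective~\cite[Section~4.2, in particular Proposition~4.2.11]{Kr}.

 (3) The formation of extensions in a triangulated category is
associative~\cite[Lemme~1.3.10]{BBD}.

\subsection{Effaceability} \label{efface}
 Let $\M$ be as in~(1), and let $\C\subset\M$ be a class of objects
whose iterated extensions exhaust~$\M$.

\begin{lem}
 Suppose that for all $X\in\C$, $Y\in\M$, and $n\ge2$, every class in
$H^n(X,Y)$ is annihilated by some admissible epimorphism $M\to X$
in~$\M$.
 Then all the maps $\theta^n$ are bijective.
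\end{lem}

\begin{proof}
 First observe that, for a fixed $X\in\M$,
\begin{equation} \label{inj}
 \text{if $\theta^n(X,-)$ is bijective, then $\theta^{n+1}(X,-)$ is
 injective.}
\end{equation}
 Indeed, write a class in $\Ext^{n+1}_\M(X,Y)$ as $e\eta$, where $e$ is
the class of an exact triple $Y\to V\overset{q}{\to}W$ and
$\eta\in\Ext^n_\M(X,W)$.
 If $\theta(e\eta)=0$, then $\theta(\eta)$ lifts to $H^n(X,V)$.
 As $\theta^n(X,-)$ is bijective, $\eta=q\gamma$ for some
$\gamma\in\Ext^n_\M(X,V)$.
 Hence $e\eta=eq\gamma=0$.

 Now let $n\ge2$, and assume by induction that $\theta^{n-1}$ is
bijective for all pairs of objects.
 Let $X\in\C$.
 A class $f\in H^n(X,Y)$ annihilated by the epimorphism in an exact
triple $U\to M\to X$ is the product of a class in $H^{n-1}(U,Y)$ with
the class of this triple.
 So $f$ is in the image of~$\theta^n$.
 Applying~\eqref{inj} twice, we see that $\theta^n(X,-)$ is bijective
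and $\theta^{n+1}(X,-)$ is injective.

 Finally, let $M'\to M\to X$ be an exact triple with $X\in\C$ and
$\theta^n(M',-)$ bijective.
 Compare the exact sequence
\begin{multline*}
 \Ext^{n-1}_\M(M',Y)\rarrow\Ext^n_\M(X,Y)\rarrow\Ext^n_\M(M,Y) \\
 \rarrow\Ext^n_\M(M',Y)\rarrow\Ext^{n+1}_\M(X,Y)
\end{multline*}
with its counterpart for the groups~$H^*$.
 By the five lemma, $\theta^n(M,Y)$ is bijective.
 Induction on the length of an iterated extension gives this for all
$M\in\M$.
\end{proof}

\end{document}
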